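\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\E}{\mathbb E}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Segal conjecture for $C_p$ without descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix a prime $p$ and a generator $\sigma$ of the cyclic group $C_p$. For a
spectrum $X$ write $T(X)=(X^{\otimes p})^{tC_p}$, where $\sigma$ rotates the
tensor factors. This note simplifies the proof of the theorem below. It is due
to Jones and Wegmann for finite $X$ \cite{JW}, to Lun{\o}e-Nielsen and Rognes
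when $H_*(X;\Fp)$ has finite type \cite[Theorem~5.13]{LNR}, and to Nikolaus and
Scholze in general \cite[Theorem~III.1.7]{NS}.

\begin{theorem}\label{thm:main}
If $X$ is a bounded below spectrum, then the Tate diagonal
\[
 \Delta_X\colon X\longrightarrow (X^{\otimes p})^{tC_p}
\]
exhibits its target as the $p$-completion of $X$.
\end{theorem}

The case of the sphere is the Segal conjecture for $C_p$, a theorem of Lin
\cite{Lin} and Gunawardena \cite{Gun}. As shown in \cite{NS}, everything
follows formally from the case $X=\Fp$. That case has been reproved by Hahn and
Wilson \cite{HW} and by Carrick \cite{Car} for $p=2$, by Angelini-Knoll and Zou
for odd $p$ \cite{AKZ}, and recently by Nikolaus for all $p$ \cite{Nik}. The
last proof is the closest to ours, and we take from it the idea of comparing
$\Fp^{\otimes p}$ with $\THH(\Fp)$. It descends along
$\Fp^{\otimes p}\to\THH(\Fp)$: the Tate constructions of all terms of the
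Amitsur complex are computed as power series rings, the cosimplicial maps are
identified by means of an indexed Tate diagonal, and the completed complex is
shown to be exact.

We replace these steps by a d\'evissage of $\Fp$-bimodules. The cofibre of
$\Delta_{\Fp}$ is the value at the free bimodule of an exact functor $C$. A
dimension count shows that $C(\Fp)$ is bounded above, and for degree reasons
$C$ is annihilated by the squares of all classes of positive degree in the dual
Steenrod algebra. Since that algebra contains an infinite regular sequence,
these two facts force $C$ to vanish on the free bimodule. The argument involves
no cosimplicial object, completed ring or spectral sequence.

We use two classical computations, both independent of the Segal conjecture.
The first is
\begin{equation}\label{eq:input}
 \pi_i\THH(\Fp)\cong
 \begin{cases}\Fp,& i\geq0\text{ even},\\ 0,&\text{otherwise},\end{cases}
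 \qquad
 \pi_i\THH(\Fp)^{tC_p}\cong
 \begin{cases}\Fp,& i\text{ even},\\ 0,& i\text{ odd},\end{cases}
\end{equation}
due to B\"okstedt \cite{Bok} and Hesselholt--Madsen \cite[Section~5]{HM}; see
also \cite[Section~IV.4]{NS}. This is only the additive part of the input to
\cite{Nik}: we need neither the ring structures nor the effect of the
cyclotomic Frobenius. The second, which is not among the inputs listed in
\cite{Nik}, is Milnor's description of the dual Steenrod algebra \cite{Mil}.
From it we only use that $\pi_*(\Fp\otimes\Fp)$ is finite in each degree and
free over a polynomial subalgebra $\Fp[\xi_1,\xi_2,\ldots]$ with $|\xi_n|>0$.

We also need the following formal facts.
\begin{enumerate}
\item[(a)] The Tate construction is exact and lax symmetric monoidal, and it
vanishes on induced objects \cite[Section~I.3]{NS}. Its values on bounded below
spectra are $p$-complete \cite[Lemma~I.2.9]{NS}.
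\item[(b)] The functor $T$ is exact, and $\Delta$ is the unique lax symmetric
monoidal transformation $\id\to T$
\cite[Propositions~III.1.1 and~III.3.1]{NS}.
\item[(c)] Let $Y\to(Y_m)_m$ be a $C_p$-equivariant map from a spectrum to a
tower. If the connectivity of $\fib(Y\to Y_m)$ tends to infinity, then
$Y^{tC_p}\simeq\varprojlim_m Y_m^{tC_p}$. Indeed, this holds for homotopy fixed
points because they preserve limits, and for homotopy orbits because they
preserve connectivity.
\end{enumerate}

\medskip

To set up the proof, put
\[
 R=\Fp\otimes\Fp,\qquad B=\Fp^{\otimes p},
\]
and regard $\Fp=\pi_0R$ as an $R$-algebra through the multiplication
$\mu\colon R\to\Fp$. As $C_p$ is abelian, the action of $\sigma$ on
$X^{\otimes p}$ is itself equivariant. It is a symmetric monoidal automorphism
of the functor $X\mapsto X^{\otimes p}$ from spectra to spectra with
$C_p$-action. Since tensor products of $\E_\infty$-rings are coproducts, we
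obtain an equivariant $\E_\infty$-map
\[
 \theta=(\id,\sigma)\colon R^{\otimes p}=B\otimes B\longrightarrow B.
\]
For an $R$-module $M$ define
\[
 L(M)=\Fp\otimes_RM,\qquad
 F(M)=\bigl(B\otimes_{R^{\otimes p}}M^{\otimes p}\bigr)^{tC_p},
\]
where the second base change is along $\theta$. These are lax symmetric
monoidal functors from $R$-modules to spectra, with $L(R)=\Fp$ and
$F(R)=T(\Fp)$. The first lemma is a version of the Frobenius
$\THH(\Fp;M)\to\THH(\Fp;M^{\otimes_{\Fp}p})^{tC_p}$ with coefficients, known
from Lindenstrauss--McCarthy \cite{LM} and Krause--McCandless--Nikolaus
\cite[Theorem~D]{KMN}. We construct it directly and need no comparison with
their maps.

\begin{lemma}\label{lem:frobenius}
The functors $L$ and $F$ are exact, and there is a natural transformation
$\varphi\colon L\to F$ with $\varphi_R\simeq\Delta_{\Fp}$.
\end{lemma}

\begin{proof}
Exactness of $L$ is clear, and for $F$ one argues as for $T$. A cofibre
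sequence $M'\to M\to M''$ gives a finite equivariant filtration of the
$R^{\otimes p}$-module $M^{\otimes p}$, whose $k$-th layer is a sum indexed by
the $k$-element subsets of $C_p$. The outer layers are $(M')^{\otimes p}$ and
$(M'')^{\otimes p}$. The others are induced and remain so after base change, so
their Tate constructions vanish.

The $\E_\infty$-map
\[
 R\xrightarrow{\ \Delta_R\ }T(R)\xrightarrow{\ \theta^{tC_p}\ }T(\Fp)
\]
restricts to $\Delta_{\Fp}$ on the first factor of $R$ and to
$\sigma^{tC_p}\circ\Delta_{\Fp}$ on the second. These two $\E_\infty$-maps are
homotopic by the uniqueness in (b). We may therefore fix a homotopy of
$\E_\infty$-maps $\theta^{tC_p}\circ\Delta_R\simeq\Delta_{\Fp}\circ\mu$.

Now $F(M)$ is a $T(\Fp)$-module, hence an $\Fp$-module through $\Delta_{\Fp}$,
hence an $R$-module through $\mu$. Since $\Delta$ is lax symmetric monoidal,
the chosen homotopy makes the natural composite $M\to T(M)\to F(M)$ linear over
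$R$. Let $\varphi_M\colon\Fp\otimes_RM\to F(M)$ be its $\Fp$-linear extension.
The map $\varphi_R\colon\Fp\to T(\Fp)$ is $\Fp$-linear and sends $1$ to $1$, so
it is homotopic to $\Delta_{\Fp}$.
\end{proof}

Let $C(M)=\cofib(\varphi_M)$. This is an exact functor of $M$, and the theorem
for $X=\Fp$ says that $C(R)=0$. We first look at modules with finite total
homotopy. This is the only place where \eqref{eq:input} enters.

\begin{lemma}\label{lem:bounded}
Let $M$ be an $R$-module such that $\bigoplus_j\pi_jM$ is finite and
concentrated in degrees $\leq k$. Then $\pi_iC(M)$ is finite for all $i$ and
zero for $i\geq k$.
\end{lemma}

\begin{proof}
By its Postnikov tower, $M$ is a finite iterated extension of modules
$\Sigma^j\Fp$ with $j\leq k$. So we may assume that $M=\Fp$ and $k=0$.

We have $L(\Fp)=\THH(\Fp)$. The ring $B\otimes_{R^{\otimes p}}\Fp^{\otimes p}$
is the pushout of the two maps $(\id,\sigma)$ and $(\id,\id)$ from $B\otimes B$
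to $B$. It is thus the tensor of the $\E_\infty$-ring $\Fp$ with the homotopy
pushout of the $C_p$-sets
\[
 C_p\xleftarrow{\ (\id,\sigma)\ }C_p\sqcup C_p\xrightarrow{\ (\id,\id)\ }C_p .
\]
This pushout has a vertex for each $g\in C_p$ and an edge from $g$ to
$\sigma g$, so it is the circle with the rotation action. Tensoring with the
circle gives $\THH$ \cite[Proposition~IV.2.2]{NS}, and hence
$F(\Fp)=\THH(\Fp)^{tC_p}$. By \eqref{eq:input} it now suffices to show that
$\varphi_{\Fp}$ is injective on homotopy groups.

Naturality along $R\to\Fp$ gives $\varphi_{\Fp}(1)=1$, and the ring
$\pi_0F(\Fp)$ is nonzero. So $\varphi_{\Fp}$ is injective on $\pi_0$, and
$\varphi_{\Sigma^d\Fp}$ is injective on $\pi_d$ for every $d$. Given
$0\neq y\in\pi_dL(\Fp)$, choose an $\Fp$-linear map
$\lambda\colon\Fp\otimes_R\Fp\to\Sigma^d\Fp$ with $\lambda(y)\neq0$. Let
$f\colon\Fp\to\Sigma^d\Fp$ be the adjoint $R$-linear map. Then $\lambda$
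factors through $L(f)$, so $L(f)(y)\neq0$. Therefore
\[
 F(f)\bigl(\varphi_{\Fp}(y)\bigr)
 =\varphi_{\Sigma^d\Fp}\bigl(L(f)(y)\bigr)\neq0,
\]
and in particular $\varphi_{\Fp}(y)\neq0$.
\end{proof}

A class $a\in\pi_dR$ gives an $R$-linear map $a_R\colon\Sigma^dR\to R$, and so
a map $a_M=a_R\otimes_RM\colon\Sigma^dM\to M$ for every $R$-module $M$. For an
exact functor $G$ we let $a$ act on $\pi_*G(M)$ through $G(a_M)$.

\begin{lemma}\label{lem:torsion}
If $a\in\pi_dR$ with $d>0$, then $a^2$ acts by zero on $\pi_*C(M)$ for every
$R$-module $M$.
\end{lemma}

\begin{proof}
Let $G$ be $L$ or $F$. The pairing $G(N)\otimes G(M)\to G(N\otimes_RM)$ is a
natural transformation between exact functors of $N$. Evaluating it on $a_R$
shows that $a$ acts on $\pi_*G(M)$ as multiplication by the element
$G(a_R)(1)\in\pi_dG(R)$. For $G=L$ this element lies in $\pi_d\Fp=0$. For $G=F$
it is
\[
 F(a_R)\bigl(\varphi_R(1)\bigr)=\varphi_R\bigl(L(a_R)(1)\bigr)=0.
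\]
Thus $a$ annihilates both outer terms of the exact sequence
$\pi_*F(M)\to\pi_*C(M)\to\pi_{*-1}L(M)$, and $a^2$ annihilates the middle one.
\end{proof}

It remains to apply these lemmas to the Koszul complexes of the regular
sequence $\xi_1^2,\xi_2^2,\ldots$. Their transition maps are zero on homotopy
groups, but become surjective after applying $C$. Each of them lets us lower a
Postnikov truncation by one degree, as in the familiar ghost lemma, which goes
back to Kelly \cite{Kel}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The case $X=\Fp$.} Define $R$-modules
\[
 K_0=R,\qquad
 K_n=\fib\bigl(\xi_n^2\colon K_{n-1}\to\Sigma^{-2|\xi_n|}K_{n-1}\bigr).
\]
By induction on $n$, multiplication by $\xi_n^2$ is injective on
$\pi_*K_{n-1}$, and $\pi_*K_n$ is a shift of the module
$\pi_*R/(\xi_1^2,\ldots,\xi_n^2)$. In particular $K_n$ is bounded below with
finite homotopy groups, and $K_n\to K_{n-1}$ is zero on homotopy groups. On the
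other hand, $\pi_*C(K_n)\to\pi_*C(K_{n-1})$ is surjective by
Lemma~\ref{lem:torsion}.

A map from a $j$-connective $R$-module to a $j$-truncated one is determined by
its effect on $\pi_j$. Hence the composite
$\tau_{\geq j}K_n\to K_n\to\tau_{\leq j}K_{n-1}$ is null, and
$K_n\to\tau_{\leq j}K_{n-1}$ factors through $\tau_{\leq j-1}K_n$. By induction
on $n$ it follows that, for every $m$, the map $K_n\to R\to\tau_{\leq m}R$
factors through $\tau_{\leq m-n}K_n$. We obtain commutative squares
\[
\begin{tikzcd}
 \pi_iC(K_n)\arrow[r,two heads]\arrow[d] & \pi_iC(R)\arrow[d]\\
 \pi_iC(\tau_{\leq m-n}K_n)\arrow[r] & \pi_iC(\tau_{\leq m}R).
\end{tikzcd}
\]
For $n\geq m-i$ the lower left group vanishes by Lemma~\ref{lem:bounded}. So
the right vertical map is zero for all $i$ and $m$.

The maps $L(R)\to L(\tau_{\leq m}R)$ and
$B\to B\otimes_{R^{\otimes p}}(\tau_{\leq m}R)^{\otimes p}$ have
$(m+1)$-connective fibres, as all rings involved are connective. With (c) this
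gives $C(R)\simeq\varprojlim_mC(\tau_{\leq m}R)$. The homotopy groups in this
tower are finite by Lemma~\ref{lem:bounded}, so there is no $\varprojlim^1$
term and
\[
 \pi_iC(R)\cong\varprojlim_m\pi_iC(\tau_{\leq m}R).
\]
All projections out of this limit are zero, as we have just seen. Hence
$C(R)=0$, and $\Delta_{\Fp}$ is an equivalence.

\smallskip
\emph{The general case.} For completeness we recall the reduction from
\cite[proof of Theorem~III.1.7]{NS}. The functor $D(X)=\cofib(\Delta_X)$ is
exact by (b), and by (a) we have to show that $D(X)/p\simeq D(X/p)$ vanishes.
By (c) we have $D(X)\simeq\varprojlim_mD(\tau_{\leq m}X)$, so by exactness we
may assume that $X$ is concentrated in degree zero. Then $X/p$ has at most two
nonzero homotopy groups, and they are $\Fp$-vector spaces. It therefore
suffices to prove $D(V)=0$ for $V=\bigoplus_S\Fp$, where $S$ is any set.

The spectrum $V^{\otimes p}$ is the sum of $\bigoplus_SB$ and an induced
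object. The Tate construction commutes with sums that are uniformly bounded
above, because $BC_p$ has finite skeleta. So (c) gives
$T(V)\simeq\varprojlim_m\bigoplus_S(\tau_{\leq m}B)^{tC_p}$, and by naturality
of $\Delta$ we get
\[
 D(V)\simeq\varprojlim_m\bigoplus_SD_m,\qquad
 D_m=\cofib\bigl(\Fp\to(\tau_{\leq m}B)^{tC_p}\bigr).
\]
The groups $\pi_iD_m$ are finite, since $\tau_{\leq m}B$ has finite total
homotopy. Their inverse limit is zero, since $D(\Fp)=0$. A tower of finite
groups with zero limit is pro-zero, that is, each term receives the zero map
from some later term. The tower $\bigoplus_S\pi_iD_m$ inherits this property,
so its $\varprojlim$ and $\varprojlim^1$ vanish. Thus $D(V)=0$.
\end{proof}

\subsection*{AI Statement}
The argument and the text of this note were produced by an AI system.

\end{document}
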